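\documentclass[10pt,draftclsnofoot]{IEEEtran}
\onecolumn
\usepackage{amsmath,amssymb,amsthm,cite}
\allowdisplaybreaks
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\Cfb}{C_{\mathrm{fb}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}
\title{Computing the Feedback Capacity of Unifilar Finite-State Channels Is PSPACE-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
It is shown that computing the feedback capacity of a strongly connected unifilar finite-state channel to inverse-polynomial accuracy is PSPACE-complete. The hardness is present in the simplest channels of this kind. Fix any memoryless channel with two distinct rows whose supports overlap, such as a binary erasure or binary symmetric channel, and let the instance be a finite-state input constraint. The problem is then PSPACE-complete, while for every other memoryless channel it has a randomized polynomial-time algorithm. Consequently, unless the polynomial hierarchy collapses, feedback capacity has no single-letter formula with auxiliary alphabets of polynomial size, and $Q$-graphs of polynomial size do not even approximate it. Under the same assumption, capacity cannot be approached by encoders whose size is polynomial in the number of states and the inverse gap, however powerful the decoder is. For constant accuracy and a bounded output alphabet, a polynomial-time algorithm is given. The hardness proof builds a constraint under which every near-optimal encoder has to act as the prover in an interactive proof, with the challenges drawn from the channel noise.
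\end{abstract}

\section{Introduction}\label{sec:intro}
In a finite-state channel (FSC), the effect of the past is carried by a state with finitely many values. The channel is unifilar if the next state is determined by the current state, input and output, so that an encoder with feedback always knows the state. This class contains the trapdoor and Ising channels, and every discrete memoryless channel (DMC) whose input obeys a finite-state constraint. The feedback capacity of a strongly connected unifilar FSC is \cite{PCVW}
\begin{align}\label{eq:cap}
\Cfb=\lim_{N\to\infty}\frac1N\max_{\{p(x_t|s_{t-1},y^{t-1})\}}\sum_{t=1}^N I(X_t,S_{t-1};Y_t|Y^{t-1}).
\end{align}
Two special cases go back to Shannon \cite{Shannon} and are easy to compute. The capacity of an unconstrained DMC is the maximum of a concave function, and that of a noiseless constrained channel is the logarithm of an eigenvalue.

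In general, \eqref{eq:cap} is the value of a dynamic program (DP) whose state is the decoder's belief \cite{PCVW,TM}. Exact capacities are known for the trapdoor channel \cite{PCVW}, the Ising channel \cite{Ising}, and the binary erasure channel (BEC) under several runlength constraints \cite{SPK,Peled,RK}. Sabag, Permuter and Pfister \cite{SPP} quantized the output history by a finite graph, the $Q$-graph, and proved the single-letter bound
\begin{align}\label{eq:Q}
\Cfb\le\sup_{P_{X|S,Q}}I(X,S;Y|Q).
\end{align}
Small graphs made \eqref{eq:Q} tight in all cases solved at the time. They therefore suggested that feedback capacity might have a single-letter expression, which would follow from a cardinality bound on $Q$. Later work turned \eqref{eq:Q} into a convex program and derived simple coding schemes from $Q$-graphs \cite{SHP}, developed a dual bound \cite{HSAP}, and applied reinforcement learning \cite{ASP}. The cardinality question is raised again in \cite{SHP} and in the recent survey \cite{survey}. Behind it lies a more basic question: can feedback capacity be computed, certified and achieved efficiently, as the capacity of a DMC can?

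The known negative results do not answer this question. The closest is due to Agarwal \cite{Agarwal}, who proved that approximating the feedback capacity of Markov channels is PSPACE-hard. His proof imports the hardness of partially observed decision processes \cite{PT}, and so relies on a state that is hidden from the encoder. The uncomputability theorem of \cite{EPG} concerns channels without feedback. The one of \cite{GBSP} concerns unifilar channels given by computable real parameters, and uses channels that degenerate to a disconnected one. In \cite{Majumdar}, exact thresholds are considered for channels with absorbing states, and approximation is left aside. For a strongly connected unifilar channel none of these obstacles is present. The encoder observes everything, and the maximization in \eqref{eq:cap} is a concave program.

Our main result is that the answer is nevertheless negative, under standard assumptions in complexity theory. Approximating \eqref{eq:cap} is PSPACE-complete, and this holds already for the input-constrained BEC with any fixed rational erasure probability in $(0,1)$. In fact, every DMC is classified: the constrained problem is PSPACE-complete if the DMC is noisy, and is tractable otherwise. The proof also shows that the obstacle is operational. An encoder that comes close to capacity has to carry out a hard computation itself.

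The idea is to make the constraint graph run the verifier of the interactive proof for PSPACE \cite{LFKN,Shamir,Shen}, with the encoder as the prover. There are two difficulties. First, the graph sees only the inputs, and the encoder chooses all of them, so the verifier has no coins. We design a block in which maximal output entropy forces an input bit to depend on the noise. Second, the graph is too small to remember the coins. We therefore store them in the decoder's belief: the encoder secretly picks one of many roles, and most roles remember a single coin. Parity checks compare the roles with one another, and any disagreement costs entropy. Hiding a bit in a parity is taken from wiretap coding \cite{Wyner}, and test distributions on the output are used as in \cite{HSAP}. Controlling the strategy of a decision process by prescribing its output law has a precedent in the undecidability of trace refinement \cite{FKS}.

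The paper proceeds as follows. Section~\ref{sec:prelim} fixes the setting, and Section~\ref{sec:main} states the results. Section~\ref{sec:examples} illustrates the construction on the BEC, reduces noisy channels to symmetric ones, and treats noiseless channels. The hardness proof is in Section~\ref{sec:proof}, and Section~\ref{sec:concl} concludes. The remaining proofs are in the appendices.

\section{Notation and Preliminaries}\label{sec:prelim}
Logarithms are to base $2$, $H_2$ is the binary entropy function, and $D(\cdot\|\cdot)$ is relative entropy. All alphabets are finite, and all transition probabilities are rational.

\subsection{Unifilar channels}
A unifilar FSC has a law $W(y|x,s)$ and an update rule $s_t=f(s_{t-1},x_t,y_t)$. It is \emph{strongly connected} if each state can be reached from each other state with positive probability under some choice of inputs. The initial state is known to both terminals. Under these assumptions the feedback capacity is given by \eqref{eq:cap}; see \cite{PCVW} and \cite[Theorem 1]{SPP}.

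A \emph{strategy} is a sequence of laws $p(x_t|x^{t-1},y^{t-1})$. An encoder that uses a random message, or other private randomness, induces a strategy. If $H_W(x,s)$ is the entropy of $W(\cdot|x,s)$, then the sum in \eqref{eq:cap} equals
\begin{align}\label{eq:JN}
J_N\triangleq H(Y^N)-\sum_{t=1}^N\E H_W(X_t,S_{t-1}).
\end{align}
Replacing a strategy by the laws $p(x_t|s_{t-1},y^{t-1})$ that it induces preserves the distribution of $(X_t,S_{t-1},Y^t)$, by induction on $t$. Hence the maximum in \eqref{eq:cap} may be taken over all strategies.

\subsection{Input constraints}
Let $V$ be a DMC with rows $V_x=V(\cdot|x)$. We call $V$ \emph{noisy} if it has two distinct rows whose supports intersect, and \emph{noiseless} otherwise.

A \emph{constraint} is a strongly connected directed graph $G$ with $|G|$ vertices, one of them initial. Its edges are labelled by input letters, and the edges leaving a vertex have distinct labels. The input must spell a walk from the initial vertex. The feedback capacity under this constraint is denoted by $\Cfb(V,G)$. It is the capacity of a strongly connected unifilar FSC: the state is the current vertex, and a forbidden letter is replaced by a fixed allowed one.

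\subsection{The computational problem}
An instance of the \emph{capacity problem} consists of a channel given by its tables, a rational number $a$, and an accuracy $\eta$, where $1/\eta$ is an integer written in unary. It is promised that $\Cfb\ge a+\eta$ or $\Cfb\le a$, and the task is to decide which holds. Thus ``polynomial'' always means polynomial in the size of the channel and in $1/\eta$.

We use the following standard facts \cite{AB}. Deciding the truth of a quantified Boolean formula in prenex 3-CNF form is PSPACE-complete. The class MA consists of the languages whose members have short certificates that can be checked in randomized polynomial time. We have $\mathrm{NP}\subseteq\mathrm{MA}\subseteq\mathrm{PH}\subseteq\mathrm{PSPACE}$, and the polynomial hierarchy PH collapses if it equals PSPACE.

\section{Main Results}\label{sec:main}
The first theorem classifies all memoryless channels.

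\begin{theorem}[Dichotomy]\label{thm:main}
Fix a DMC $V$, and consider the capacity problem for $\Cfb(V,G)$, where the constraint $G$ is part of the instance.
\begin{enumerate}
\item If $V$ is noisy, the problem is PSPACE-complete. This remains true if $G$ is required to be aperiodic.
\item If $V$ is noiseless, the problem has a randomized polynomial-time algorithm.
\end{enumerate}
\end{theorem}

Membership in PSPACE comes from the next theorem, which is proved in Appendix~\ref{app:alg}.

\begin{theorem}[Algorithms]\label{thm:alg}
The feedback capacity of a strongly connected unifilar FSC can be computed to within $\eta$ in polynomial space. It can also be computed to within $\eta$ in time $|\cS|^{O(\log|\cY|/\eta)}$ times a polynomial.
\end{theorem}

\begin{remark}
Together, the two theorems show that the capacity problem for strongly connected unifilar FSCs is PSPACE-complete. They also show that the hardness needs a vanishing $\eta$. For constant $\eta$ and bounded $|\cY|$, the running time in Theorem~\ref{thm:alg} is polynomial in the number of states.
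\end{remark}

\subsection{Capacity formulas and converse proofs}
\begin{corollary}\label{cor:formula}
Let $V$ be noisy.
\begin{enumerate}
\item Unless $\mathrm{PH}=\mathrm{PSPACE}$, there is no integer $q$ and polynomial-time computable function $\Phi$ such that
\begin{align*}
\Big|\Cfb(V,G)-\min_{z_1}\max_{z_2}\cdots\min_{z_{2q-1}}\max_{z_{2q}}\Phi(G,\eta,z_1,\dots,z_{2q})\Big|\le\eta
\end{align*}
for all aperiodic $G$ and all $\eta$, where the $z_i$ range over strings of polynomial length.
\item Unless $\mathrm{NP}=\mathrm{PSPACE}$, the number of nodes that a $Q$-graph needs in order to bring \eqref{eq:Q} within $\eta$ of $\Cfb(V,G)$, for aperiodic $G$, is not bounded by any polynomial in $|G|$ and $1/\eta$.
\end{enumerate}
\end{corollary}
\begin{proof}
A formula as in the first part, used with accuracy $\eta/3$, places the capacity problem in PH. For the second part, fix a $Q$-graph and a closed class of the coupled graph of \cite{SPP}. The bound \eqref{eq:Q} is then the value of a concave program over the stationary distributions on that class \cite{SHP}, so it can be evaluated in polynomial time. Small $Q$-graphs would therefore certify the instances with $\Cfb\le a$. Since PSPACE is closed under complement, this gives $\mathrm{NP}=\mathrm{PSPACE}$.
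\end{proof}

\begin{remark}
The first part covers the usual single-letter formulas. These are fixed nestings of maxima and minima, over conditional distributions on alphabets of polynomial size, of a fixed linear combination of entropies. Such distributions can be rounded to polynomially many bits. The argument for the second part applies to every method whose upper bounds can be checked in polynomial time.
\end{remark}

\subsection{Efficient encoders}
Hardness of computing a capacity does not by itself prevent good codes from being simple. Call a feedback code \emph{$\eta$-good} if it has length $n\ge1/\eta$, carries at least $n(\Cfb-\eta)$ uniform message bits, and has error probability at most $\eta$. Its \emph{encoder size} is the total size of $n$ Boolean circuits, the $t$th of which computes $x_t$ from the message and $y^{t-1}$.

\begin{theorem}[No efficient encoders]\label{thm:codes}
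Let $V$ be noisy. Suppose that, for all $G$ and $\eta$, there is an $\eta$-good code for $(V,G)$ whose encoder size is polynomial in $|G|$ and $1/\eta$. Then $\mathrm{MA}=\mathrm{PSPACE}$, and the polynomial hierarchy collapses.
\end{theorem}
The proof appears in Appendix~\ref{app:codes}.

\begin{remark}
Theorem~\ref{thm:codes} places no limit on the decoder, or on the effort spent in designing the code. Without a constraint the situation is the opposite. On symmetric binary-input channels, polar codes come within $\eta$ of capacity with encoding and decoding complexity polynomial in $1/\eta$ \cite{GX}.
\end{remark}

\section{Examples}\label{sec:examples}
\subsection{Input-constrained BEC}
The reduction uses three kinds of blocks. They are described here informally for the BEC with erasure probability $\epsilon$.

Suppose that the graph records the parity of $k$ consecutive inputs, and that these inputs are uniform given their parity. The decoder learns the parity with probability $p=(1-\epsilon)^k$, and otherwise learns nothing about it. A long block with a free parity thus lets the encoder write a bit into the state almost unobserved. A shorter block whose parity is dictated by the state loses $p(1-H_2(q))$ bits of output entropy, where $q$ is the decoder's probability that the parity is $1$. Such a block charges the encoder unless a prescribed function of the state looks unbiased to the decoder.

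In the third block the encoder sends a bit $u$ once. It then sends a bit $c$ of its choice and the product $cu$, each repeated many times. If $u$ was erased, the decoder can observe three values of $(c,cu)$, and the entropy is maximal when $\Pr(c=1)=2/3$. If $u$ was received, there are two values, and the entropy is maximal when $\Pr(c=1)=1/2$. An optimal encoder must therefore make $c$ depend on an erasure that it could not predict, and the graph can record $c$. A string of such bits will serve as a random challenge.

\subsection{The Z-channel and other noisy channels}\label{sub:sym}
A binary-input channel is \emph{symmetric} if there is an involution $y\mapsto\bar y$ with $V_1(\bar y)=V_0(y)$. The Z-channel is not symmetric, but it becomes a BEC when the input is sent in pairs $01$ and $10$.

The same device works for every noisy $V$. Choose letters $x',x''$ whose rows are distinct and have intersecting supports. Send $x'x''$ for $0$ and $x''x'$ for $1$. The resulting binary-input channel is noisy, and it is symmetric under exchanging its two output letters. A constraint for it becomes a constraint for $V$ when each edge is replaced by a path of two edges. The second letter of each pair is forced, so the feedback capacity is exactly halved. It therefore suffices to prove hardness for noisy symmetric channels.

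\subsection{Noiseless channels}\label{sub:noiseless}
Let $V$ be noiseless, and group the input letters into classes with equal rows. The output reveals the class of the input, and is a function of this class and of independent noise. Let $\mathcal L_n$ be the set of class sequences spelled by walks of length $n$ in $G$. Then
\begin{align*}
\frac{\log|\mathcal L_n|-2\log|G|}{n+|G|}\le\Cfb(V,G)\le\frac{\log|\mathcal L_n|}{n}.
\end{align*}
For the upper bound, give the decoder the noise. It then learns at most $\log|\mathcal L_N|\le\lceil N/n\rceil\log|\mathcal L_n|$ bits in $N$ uses. For the lower bound, some pair of vertices is joined by walks that spell at least $|\mathcal L_n|/|G|^2$ distinct sequences. Use these walks repeatedly, with a fixed return path between them.

The two bounds differ by at most $(|G|\log|\cX|+2\log|G|)/n$, so a polynomial $n$ suffices. The set $\mathcal L_n$ consists of the words of length $n$ accepted by a nondeterministic finite automaton. By \cite{ACJR}, the number of such words can be estimated within a factor of $2$ in randomized time polynomial in $n$ and the size of the automaton. This proves the second part of Theorem~\ref{thm:main}.

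\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}
It remains to prove hardness. Fix a noisy symmetric binary-input channel $V$; constants in this section may depend on $V$. The proof has four steps, stated in Lemmas~\ref{lem:verifier}--\ref{lem:sound}. The first puts the interactive proof for PSPACE in a suitable form.

A \emph{verifier} with $T$ steps has a finite set $A$, an initial element, an accepting subset, and maps $\phi_t:A\times\{0,1\}\to A$ for $t\le T$. A \emph{transcript} $\beta\in\{0,1\}^T$ is \emph{accepted} if feeding its bits to $\phi_1,\dots,\phi_T$ leads to the accepting subset. Each step is declared to be a \emph{move}, a \emph{coin} or a \emph{read}. Each read step $t$ points to an earlier coin step $\iota(t)$, and a transcript is \emph{consistent} if $\beta_t=\beta_{\iota(t)}$ for all read steps. The coin steps form $M$ runs of $b$ consecutive steps, called \emph{challenges}.

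\begin{lemma}[Step 1]\label{lem:verifier}
Given a quantified 3-CNF formula $\Psi$ and $b\ge2$, one can construct, in time polynomial in $|\Psi|$ and $2^b$, a verifier with $T=O(b|\Psi|^2)$ steps and the following properties.
\begin{enumerate}
\item If $\Psi$ is true, there is a rule that chooses each move from the preceding bits so that, for all values of the coins, the consistent transcript is accepted.
\item If $\Psi$ is false, there are sets $B_i\subseteq\{0,1\}^b$ with $|B_i|\le3$, each determined by the bits that precede challenge $i$, such that in every accepted consistent transcript some challenge $i$ lies in $B_i$.
\end{enumerate}
\end{lemma}
This is Shen's protocol \cite{Shen}; the use of a small workspace together with re-readable coins goes back to Shamir \cite{Shamir}. A proof is included in Appendix~\ref{app:verifier}. We next turn the verifier into a constraint.

\subsection{The constraint}\label{sub:constraint}
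Let $\bar V=(V_0+V_1)/2$, and discard the outputs that never occur. Define
\begin{align*}
\lambda(y)=\frac{V_0(y)-V_1(y)}{V_0(y)+V_1(y)},\qquad
\theta=\E_{\bar V}\lambda^2,\qquad
\zeta=\sum_y\sqrt{V_0(y)V_1(y)} .
\end{align*}
Since $V$ is noisy, both $\theta$ and $\zeta$ lie in $(0,1)$. We have
\begin{align}\label{eq:lambda}
V_x(y)=\bar V(y)\big(1+(-1)^x\lambda(y)\big),\qquad \E_{\bar V}\lambda=0,\qquad \E_{V_x}\lambda=(-1)^x\theta .
\end{align}
By symmetry, $H(V_0)=H(V_1)$, and $C_V\triangleq D(V_x\|\bar V)>0$ does not depend on $x$. The integers $k$ and $r$ used below are chosen at the end of this subsection.

\textbf{Parity blocks.} The \emph{sign} of a block of inputs is $\prod_t(-1)^{x_t}$. A \emph{writing block} consists of $2k$ unconstrained inputs, and the bit that it writes is their parity. An \emph{audit block} consists of $k$ inputs, the last of which is forced so that the sign equals a value $\xi$ determined by the vertex at the start of the block. Both kinds are called parity blocks. For the outputs of a parity block, put $\Lambda=\prod_t\lambda(y_t)$.

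\textbf{Coin blocks.} A coin block consists of a free bit $u$ repeated $j$ times, a free bit $c$ repeated $r$ times, and the product $cu$ repeated $r$ times. Let $y'$ denote its first $j$ outputs, and put
\begin{align*}
d(y')=\frac{\min\{V_0^j(y'),V_1^j(y')\}}{V_0^j(y')+V_1^j(y')},\qquad w(y')=\min\{d(y'),1/3\}.
\end{align*}
By symmetry, the distribution of $w$ is the same for $u=0$ and $u=1$. Hence, \emph{under every strategy, the value of $w$ in a coin block is independent of everything before that block, and has a fixed distribution}.

Fix $j$ so that $w$ is not constant. Any large even $j$ will do. Indeed, if $y$ lies in both supports, the string $y\bar y\cdots y\bar y$ has $d=1/2$. If $V_0(y)>V_1(y)$, the string $y\cdots y$ has $d<1/3$ for large $j$. Put $\bar w=\E w$ and $\mu=\mathrm{Var}(w)/2>0$.

Define $v=u$ if $c=1$, and $v=\emptyset$ if $c=0$. The last $2r$ inputs of the block are a one-to-one function of $v$. The \emph{reference rule} for the block chooses $u$ uniformly. After seeing $y'$, it chooses $c=1$ with probability $w/d$ if $u$ is the less likely value given $y'$, and with probability $(1-w)/(2-2d)$ otherwise. Both numbers are at most $1$, and they agree when $d=1/2$. Let $\rho$ be the resulting law of $(Y',v)$. Then
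\begin{align}\label{eq:rho}
\rho(\text{less likely value}\,|\,y')=w,\qquad
\rho(\text{more likely value}\,|\,y')=\rho(\emptyset\,|\,y')=\frac{1-w}2 .
\end{align}
In particular $\Pr(c=1|y')=(1+w)/2$, so the reference rule satisfies
\begin{align}\label{eq:cov}
\E[(w-\bar w)c]=\mu .
\end{align}
Let $R_{\mathrm c}$ be the law of all outputs of the block under this rule. Define
\begin{align*}
\kappa=\sum_{y'}V_u^j(y')\log\frac{V_u^j(y')}{\rho(y',u)},
\end{align*}
where $\rho(y',u)$ is the probability of $\{Y'=y',v=u\}$. By symmetry, $\kappa$ does not depend on $u$. Also $\kappa\ge1$, because $\rho(u|y')\le1/2$.

Finally, let $\hat c$ be the maximum-likelihood estimate of $c$ from its $r$ repetitions. The Bhattacharyya bound gives $\Pr(\hat c\ne c)\le\zeta^r$ under every strategy.

\textbf{Frames.} Let the verifier have $m$ read steps, so that $1\le m<T$. There are $m+1$ \emph{roles}: the \emph{prover}, and one \emph{witness} for each read step. A frame consists of the following blocks.
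\begin{enumerate}
\item The first $\lceil\log(m+1)\rceil$ writing blocks name a role. Each witness has one name, and all other strings name the prover. One more writing block specifies a sign $\sigma\in\{\pm1\}$.
\item The steps of the verifier follow in order. A coin step is a coin block, with $\beta_t=c$. A move or read step is a writing block, and $\beta_t$ is the bit written. If the role is the prover, the graph keeps the verifier's element of $A$. If the role is witness $t$, it keeps the coin $\beta_{\iota(t)}$.
\item Immediately after each read step $t$, the two quantities
\begin{align*}
\chi_{t,e}=\one\{\text{prover},\ \beta_t=e\}-\one\{\text{witness }t,\ \beta_{\iota(t)}=e\},\qquad e\in\{0,1\},
\end{align*}
are tested. At the end of the frame, $\chi_*=\one\{\text{prover},\ \beta\text{ is not accepted}\}$ is tested.
\end{enumerate}
To \emph{test} $\chi\in\{-1,0,1\}$ means to insert two audit blocks, with signs
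\begin{align}\label{eq:xi}
\xi^{\pm}=\chi\pm\sigma\one\{\chi=0\}.
\end{align}

The sequence of block types does not depend on the inputs, so all frames have the same length $\ell$. The number $K$ of parity blocks in a frame is at most $T+T+(4m+2)\le6T$.

A vertex of $G$ records the position in the frame, the role, $\sigma$, the element of $A$ or the stored coin, the last bit written, and a constant number of bits for the current block. At the end of a frame the graph returns to its initial vertex. Only reachable vertices are kept, so $G$ is strongly connected. Note that $G$ does not require the transcript to be consistent.

\textbf{Parameters.} Choose, in this order, the least $b\ge2$, the least $k$, and the least $r$ with $2\zeta^r\le1/2$, such that
\begin{align}\label{eq:param}
e^{-b\mu^2/2}\le\frac1{16T^2},\qquad
p\triangleq\theta^k\le\frac1{2^{19}T^6},\qquad
H_2(2\zeta^r)+2\zeta^r\le\frac{\Delta}{4T},\quad\text{where }\Delta\triangleq\frac{p}{2^{10}T^4}.
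\end{align}
Since $T=O(b|\Psi|^2)$, each of $b,k,r$ is $O(\log|\Psi|)$. Hence $G$ is constructed in polynomial time, and $\ell$ and $1/\Delta$ are polynomially bounded.

\subsection{The remaining steps}\label{sub:outline}
For a strategy $\pi$ on one frame, let $J(\pi)=H(Y^\ell)-\ell H(V_0)$, and let $J^*=\max_\pi J(\pi)$. Conditioned on the outputs of earlier frames, any strategy induces a strategy on the current frame. Conversely, an optimal $\pi$ can be used independently in all frames. By \eqref{eq:cap} and \eqref{eq:JN},
\begin{align}\label{eq:frame}
\Cfb(V,G)=J^*/\ell .
\end{align}

Let $R$ be the law on $\cY^\ell$ under which the blocks are independent, the outputs of parity blocks are i.i.d.\ with law $\bar V$, and each coin block has law $R_{\mathrm c}$. Write $D(\pi)=D(P_{Y^\ell}\|R)$. If $\ell'$ is the total length of the parity blocks, put
\begin{align*}
U=\ell'C_V+Mb\,\kappa .
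\end{align*}

\begin{lemma}[Step 2]\label{lem:upper}
Every strategy satisfies $J(\pi)\le U-D(\pi)$. A strategy that follows the reference rule in every coin block satisfies $J(\pi)\ge U-D(\pi)-\Delta/4$.
\end{lemma}

\begin{lemma}[Step 3]\label{lem:complete}
If $\Psi$ is true, then $J^*\ge U-\Delta/2$.
\end{lemma}

For the last step, let $w_1,\dots,w_b$ be the values of $w$ in the coin blocks of challenge $i$, and let $c^{(i)}\in\{0,1\}^b$ be the challenge itself. For $z\in\{0,1\}^b$, put $Z_i(z)=\sum_l(w_l-\bar w)z_l$. Call the challenge \emph{typical} if $Z_i(c^{(i)})\ge b\mu/2$. Let $\cE$ be the event that the role is the prover, the transcript is consistent and accepted, and all challenges are typical.

\begin{lemma}[Step 4]\label{lem:sound}
Every strategy satisfies
\begin{align}\label{eq:rigid}
\Pr(\cE)\ge\frac{3-\sqrt{D(\pi)/\Delta}}{4T}.
\end{align}
If $\Psi$ is false, every strategy also satisfies $\Pr(\cE)\le1/(4T)$.
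\end{lemma}

These lemmas give the hardness. If $\Psi$ is false, Lemma~\ref{lem:sound} forces $D(\pi)\ge4\Delta$ for all $\pi$. With Lemmas~\ref{lem:upper} and~\ref{lem:complete},
\begin{align}\label{eq:gap}
\Psi\text{ true}\ \Longrightarrow\ J^*\ge U-\Delta/2,\qquad\qquad
\Psi\text{ false}\ \Longrightarrow\ J^*\le U-4\Delta .
\end{align}
The constants $C_V$ and $\kappa$ are finite sums of rational multiples of logarithms of rationals. We can therefore compute in polynomial time a rational $a$ with $U-3\Delta\le\ell a\le U-2\Delta$. Take $1/\eta=\lceil\ell/\Delta\rceil$. By \eqref{eq:frame}, $\Cfb\ge a+\eta$ if $\Psi$ is true, and $\Cfb\le a$ if $\Psi$ is false. Section~\ref{sub:sym} extends the reduction to all noisy DMCs, and Appendix~\ref{app:aperiodic} makes the constraint aperiodic. $\hfill\blacksquare$

\subsection{Proof of Lemma~\ref{lem:upper} (Step 2)}
From the definitions,
\begin{align}\label{eq:identity}
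J(\pi)+D(\pi)=\E\log\frac{\prod_tV(Y_t|X_t)}{R(Y^\ell)} .
\end{align}
The right-hand side is a sum over blocks. Each letter of a parity block contributes exactly $C_V$, whatever the input.

Consider a coin block with inputs $x$ and outputs $y=(y',y'')$. Let $x(v)$ denote its last $2r$ inputs. Then
\begin{align*}
\log\frac{V(y|x)}{R_{\mathrm c}(y)}
\stackrel{(a)}\le\log\frac{V_u^j(y')}{\rho(y',v)}
\stackrel{(b)}\le\log\frac{V_u^j(y')}{\rho(y',u)},
\end{align*}
where
\begin{itemize}
\item[(a)] holds because $R_{\mathrm c}(y)\ge\rho(y',v)V(y''|x(v))$;
\item[(b)] holds because $v\in\{u,\emptyset\}$, and $\rho(y',u)\le\rho(y',\emptyset)$ by \eqref{eq:rho} and $w\le1/3$.
\end{itemize}
Given the past and $u$, the last expression has mean $\kappa$. This proves the first claim.

Under the reference rule, (b) is an equality almost surely. Indeed, $\rho(y',u)<\rho(y',\emptyset)$ only if $u$ is the less likely value and $w=d<1/3$, and in that case the rule always chooses $c=1$. The expected gap in (a) is $H(v|Y',Y'')$. The value of $v$ can be decoded with error probability at most $2\zeta^r$. By Fano's inequality and \eqref{eq:param}, the gap is at most $\Delta/(4T)$. There are at most $T$ coin blocks, which proves the second claim. $\hfill\blacksquare$

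\subsection{Proof of Lemma~\ref{lem:complete} (Step 3)}
The encoder draws $\omega=(\text{role},\sigma)$ uniformly, and uses one fixed name for each role. It follows the reference rule in every coin block, with fresh randomness. As the prover, it makes the moves given by Lemma~\ref{lem:verifier} and reads all coins correctly. As a witness, it writes $0$ in all move and read steps. In every parity block it sends a uniformly random string with the required sign.

Let $\Gamma$ be the collection of all inputs and outputs of the coin blocks. It is independent of $\omega$. Given $(\Gamma,\omega)$, the signs $\xi_1,\dots,\xi_K$ of the parity blocks are determined, and the outputs of these blocks are independent. By \eqref{eq:lambda}, the outputs of block $i$ have density $1+\xi_i\Lambda_i$ with respect to the i.i.d.\ law $\bar V$. Under that law the $\Lambda_i$ are independent and have mean zero. Their second moment $p_i$ is $p$ for an audit block and $p^2$ for a writing block.

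For every $\Gamma$, each audit block has $\E_\omega\xi_i=0$. To see this, note that the prover and witness $t$ are equally likely and hold the same bit, so $\E_\omega\chi_{t,e}=0$. Also $\chi_*=0$, because $\Psi$ is true. The second term of \eqref{eq:xi} has mean zero because $\sigma$ is independent of $\chi$. Therefore,
\begin{align*}
D(\pi)&\stackrel{(a)}\le\E_\Gamma\log\E_{\bar V}\Big[\Big(\E_\omega\prod_{i}(1+\xi_i\Lambda_i)\Big)^2\Big]\\
&\stackrel{(b)}=\E_\Gamma\log\sum_{I\subseteq\{1,\dots,K\}}\Big(\E_\omega\prod_{i\in I}\xi_i\Big)^2\prod_{i\in I}p_i\\
&\stackrel{(c)}\le\log\big(1+Kp^2+K^2p^2\big)\\
&\stackrel{(d)}\le108\,T^2p^2\le\Delta/4,
\end{align*}
where
\begin{itemize}
\item[(a)] follows by adjoining $\Gamma$ to both laws, from data processing, and from $D(P\|P')\le\log\E_{P'}[(P/P')^2]$;
\item[(b)] holds because the products $\prod_{i\in I}\Lambda_i$ are orthogonal;
\item[(c)] holds because singletons contribute only for writing blocks, while larger sets contribute at most $(1+p)^K-1-Kp\le K^2p^2$, as $Kp\le1$;
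\item[(d)] follows from $2\log e\le3$, $K\le6T$ and \eqref{eq:param}.
\end{itemize}
Lemma~\ref{lem:upper} now gives $J(\pi)\ge U-\Delta/2$. $\hfill\blacksquare$

\subsection{Proof of Lemma~\ref{lem:sound} (Step 4)}
Fix any strategy, and put $\delta=2\sqrt{D(\pi)/p}$.

\textbf{The tests are nearly balanced.} Consider an audit block with sign $\xi$. Let $\hat\xi$ be the conditional expectation of $\xi$ given the earlier outputs. By \eqref{eq:lambda},
\begin{align*}
\E[(-1)^{X_t}\lambda(Y_t)\,|\,X^t,Y^{t-1}]=\theta .
\end{align*}
Apply this to the $k$ letters of the block, from last to first. It follows that $\xi\Lambda$ has conditional mean $p$ given all inputs and outputs before the block. Since $\xi$ is fixed before the block starts, $\Lambda$ has conditional mean $p\hat\xi$ given the earlier outputs. This holds however the encoder uses feedback inside the block. Hence,
\begin{align*}
D(\pi)\stackrel{(a)}\ge\E\,D\big(P_{\text{block}|\text{earlier outputs}}\,\big\|\,\bar V^k\big)
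\stackrel{(b)}\ge\E\Big[\frac{p\hat\xi^2}2-\ln\E_{\bar V^k}e^{\hat\xi\Lambda/2}\Big]
\stackrel{(c)}\ge\frac p4\,\E\hat\xi^2,
\end{align*}
where
\begin{itemize}
\item[(a)] follows from the chain rule;
\item[(b)] follows from $D(P\|P')\ge\E_Pg-\ln\E_{P'}e^g$, which holds in nats and therefore also in bits;
\item[(c)] follows from $e^x\le1+x+x^2$ for $|x|\le1$, together with $\E_{\bar V^k}\Lambda=0$ and $\E_{\bar V^k}\Lambda^2=p$.
\end{itemize}
Thus $\E|\hat\xi|\le\delta$. Let $\chi$ be a tested quantity, and let $\varphi\in[0,1]$ be a function of the outputs that precede its test. Since $\chi=(\xi^++\xi^-)/2$,
\begin{align}\label{eq:test}
|\E[\varphi\chi]|\le\delta .
\end{align}

\textbf{The prover is present and honest.} Take $\varphi=1$ in \eqref{eq:test} for $\chi_{t,0}$ and $\chi_{t,1}$, and add. This gives $\Pr(\text{witness }t)\le\Pr(\text{prover})+2\delta$. The probabilities of the $m+1\le T$ roles sum to one, so
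\begin{align}\label{eq:present}
\Pr(\text{prover})\ge1/T-2\delta .
\end{align}
Next, let $\hat c$ be the estimate of the coin $\beta_{\iota(t)}$. Take $\varphi=\one\{\hat c\ne e\}$ for $\chi_{t,e}$, and add over $e$. This gives
\begin{align*}
\Pr(\text{prover},\ \beta_t\ne\hat c)\le2\delta+\Pr(\beta_{\iota(t)}\ne\hat c).
\end{align*}
Using $\Pr(\beta_{\iota(t)}\ne\hat c)\le\zeta^r$ twice, and applying \eqref{eq:test} also to $\chi_*$, we obtain
\begin{align}\label{eq:honest}
\Pr(\text{prover},\ \beta_t\ne\beta_{\iota(t)})\le2\delta+2\zeta^r,\qquad
\Pr(\text{prover},\ \beta\text{ is not accepted})\le\delta .
\end{align}

\textbf{The challenges are typical.} Under the reference rule, $Z_i(c^{(i)})$ is a sum of $b$ independent terms. Each lies in an interval of length at most $1$, and has mean $\mu$ by \eqref{eq:cov}. By Hoeffding's inequality, a challenge is then atypical with probability at most $e^{-b\mu^2/2}$.

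Let $\hat c^{(i)}$ be the estimate of challenge $i$. The event that $Z_i(\hat c^{(i)})<b\mu/2$ for some $i$ depends only on the outputs. Under $R$, its probability is at most $Te^{-b\mu^2/2}+T\zeta^r$. By Pinsker's inequality, its probability under $\pi$ is larger by at most $\delta$. Replacing the estimates by the true coins gives, under $\pi$,
\begin{align}\label{eq:typical}
\Pr(\text{some challenge is atypical})\le Te^{-b\mu^2/2}+2T\zeta^r+\delta .
\end{align}

Combining \eqref{eq:present}--\eqref{eq:typical} with \eqref{eq:param} and $m<T$,
\begin{align*}
\Pr(\cE)\ge\frac1T-(2m+4)\delta-4T\zeta^r-Te^{-b\mu^2/2}\ge\frac3{4T}-4T\delta .
\end{align*}
This is \eqref{eq:rigid}, because $4T\delta=\sqrt{D(\pi)/\Delta}\,/(4T)$.

\textbf{False formulas.} Let $\Psi$ be false. By Lemma~\ref{lem:verifier}, on $\cE$ there are $i$ and $z\in B_i$ with $Z_i(z)\ge b\mu/2$. Condition on everything before challenge $i$, which fixes $B_i$. The values $w_1,\dots,w_b$ are still i.i.d.\ with mean $\bar w$, whatever the encoder does. For each fixed $z$, Hoeffding's inequality therefore gives $\Pr(Z_i(z)\ge b\mu/2)\le e^{-b\mu^2/2}$. Hence,
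\begin{align*}
\Pr(\cE)\le3Te^{-b\mu^2/2}\le\frac1{4T}.
\end{align*}
$\hfill\blacksquare$

\section{Conclusions}\label{sec:concl}
Approximating the feedback capacity of a strongly connected unifilar FSC was shown to be PSPACE-complete. Any noisy memoryless channel, combined with an input constraint, already has this full complexity. Unless the polynomial hierarchy collapses, the small $Q$-graphs, short converses and simple encoders found for particular channels cannot exist in general.

The results concern the worst case as the number of states grows. The constraints used here are large, with a polynomial size whose degree depends on $V$, and nothing is implied about any single constraint. We have not determined the exact complexity at exponentially small accuracy, or that of approximation within a constant factor. It would also be interesting to know whether a similar dichotomy holds without feedback.

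\appendices
\section{Proof of Lemma~\ref{lem:verifier}}\label{app:verifier}
We first arrange that each variable occurs at most three times. Replace the occurrences of a variable $z$ by new variables $z^{(1)},\dots,z^{(q)}$, quantified existentially and innermost. Add the clauses $z\Rightarrow z^{(1)},\ z^{(1)}\Rightarrow z^{(2)},\ \dots,\ z^{(q)}\Rightarrow z$. This preserves the truth value. Write the result as $\mathsf Q_1z_1\cdots\mathsf Q_nz_n\,\psi$.

Let $\mathbb F$ be the field with $2^b$ elements. Represent the literals by $z$ and $1-z$, and put
\begin{align*}
P=\prod_{\text{clauses}}\Big(1-\prod_{\text{literals }l\text{ of the clause}}(1-l)\Big).
\end{align*}
This polynomial agrees with $\psi$ on $\{0,1\}^n$, and has degree at most $3$ in each variable. Define three operators, which act on a polynomial $g$ in the variable $z$:
\begin{align}\label{eq:ops}
\forall g=g(0)g(1),\qquad \exists g=1-(1-g(0))(1-g(1)),\qquad \mathsf Lg=(1-z)g(0)+zg(1).
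\end{align}
With subscripts indicating the variable, let $O_1,\dots,O_M$ be the list
\begin{align*}
\mathsf Q_1,\ \mathsf L_1,\quad \mathsf Q_2,\ \mathsf L_1,\ \mathsf L_2,\quad\dots,\quad \mathsf Q_n,\ \mathsf L_1,\dots,\mathsf L_n ,
\end{align*}
so that $M=O(n^2)$. Put $P_M=P$ and $P_{i-1}=O_iP_i$. The operators $\mathsf L$ do not change values at Boolean points, so $P_0$ is the truth value of $\Psi$. They do not raise degrees, and each quantifier acts on a multilinear polynomial. Hence every $P_i$ has degree at most $3$ in each variable.

The verifier holds a claim $\gamma\in\mathbb F$, initially $1$. The \emph{current value} of a variable is the latest challenge assigned to it. Round $i$, in which $O_i$ acts on a variable $z$, has three parts.
\begin{enumerate}
\item In $4b$ move steps, the verifier receives a polynomial $g$ of degree at most $3$.
\item It checks that $O_ig=\gamma$. For an operator $\mathsf L$, the expression in \eqref{eq:ops} is evaluated at the current value of $z$, which is obtained in $b$ read steps.
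\item In $b$ coin steps, it receives a challenge $\alpha$. This becomes the current value of $z$, and $\gamma$ is replaced by $g(\alpha)$.
\end{enumerate}
After round $M$, the verifier evaluates $P$ at the current values, one clause at a time, and reads the variables of each clause anew. It accepts if the result is $\gamma$ and all checks have passed. The position of each current value in the transcript is known in advance. The verifier stores only a constant number of field elements and a flag, so $|A|=2^{O(b)}$. Also $T=O(b|\Psi|^2)$.

Let $g_i^*$ be $P_i$ viewed as a polynomial in $z$, with the other variables at their current values. Applied to $g_i^*$, the check in round $i$ computes the current value of $P_{i-1}$. If $\Psi$ is true, sending $g=g_i^*$ in every round therefore passes all checks.

Suppose that $\Psi$ is false. Let $B_i$ be the set of roots of $g-g_i^*$ if $g\ne g_i^*$, and let it be empty otherwise. Then $|B_i|\le3$, and $B_i$ is determined before challenge $i$. In an accepted consistent transcript, the claim differs from $P_0$ at the start and equals the current value of $P_M$ at the end. So in some round $i$ the claim is wrong before the round and right after it. The check in that round passes, so $g\ne g_i^*$. The new claim is right, so $\alpha\in B_i$. $\hfill\blacksquare$

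\section{Proof of Theorem~\ref{thm:alg}}\label{app:alg}
Block bounds with a penalty of $\log|\cS|$ per block are classical; see, e.g., \cite{PWG}. Here the block length must be polynomial, even though moving between two states may take exponential time. We handle this with a potential on the states.

Let $F_N(s)$ be the maximum of \eqref{eq:JN} from the initial state $s$, with $F_0=0$. For a block length $n$ and $h\in\mathbb R^{\cS}$, define
\begin{align*}
(\cT h)(s)=\max\big\{J_n+\E h(S_n)\big\},\qquad \Upsilon(h)=\max_s\big[(\cT h)(s)-h(s)\big],
\end{align*}
where the first maximum is over strategies started at $s$. The operator $\cT$ is monotone, convex, and commutes with adding constants. Hence $\Upsilon$ is convex, and $2$-Lipschitz in the maximum norm. Let $W_{\min}$ be the least positive transition probability, and put $B=|\cS|W_{\min}^{-|\cS|}\lceil\log|\cY|\rceil$. This number has polynomially many bits.

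\begin{lemma}\label{lem:potential}
For every $n\ge1$, the number $\Upsilon^*=\min_{h\in[0,B]^{\cS}}\Upsilon(h)$ satisfies $n\Cfb-\log|\cS|\le\Upsilon^*\le n\Cfb$.
\end{lemma}
\begin{proof}
In $J_{n+N}$, replace $H(Y_{n+1}^{n+N}|Y^n)$ by $H(Y_{n+1}^{n+N}|Y^n,S_n)$. This lowers the value by an amount between $0$ and $\log|\cS|$. After the replacement, the last $N$ steps contribute at most $\E F_N(S_n)$, with equality if the strategy restarts optimally from $S_n$. Hence
\begin{align}\label{eq:cut}
\cT F_N\le F_{n+N}\le\cT F_N+\log|\cS| .
\end{align}
For $h\ge0$, induction on $q$ gives $F_{qn}\le h+q(\Upsilon(h)+\log|\cS|)$. Dividing by $q$ and letting $q\to\infty$ proves the lower bound on $\Upsilon^*$.

Next, we claim that $F_N(s)\ge F_N(s')-B$ for all $s,s'$. Starting at $s$, always choose an input that has a positive probability of moving the state one step closer to $s'$. The hitting time $\tau$ has mean at most $|\cS|W_{\min}^{-|\cS|}$. Up to time $\tau$ the inputs are chosen deterministically, so the states are functions of the outputs. From time $\tau$ on, use the optimal strategy for $s'$. This loses at most $\tau$ of its terms in \eqref{eq:cap}, each at most $\log|\cY|$, and the claim follows.

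Since \eqref{eq:cut} holds for every $n$, the sequence $\min_sF_N(s)$ is superadditive. It is therefore at most $N\Cfb$, and the claim gives $F_N\le N\Cfb+B$. Put $h_q=\frac1q\sum_{i=0}^{q-1}F_{in}$. By convexity and \eqref{eq:cut},
\begin{align*}
\cT h_q\le\frac1q\sum_{i=1}^{q}F_{in}=h_q+\frac{F_{qn}}q\le h_q+n\Cfb+\frac Bq .
\end{align*}
By the claim, $h_q-\min_sh_q(s)$ lies in $[0,B]^{\cS}$. So $\Upsilon^*\le n\Cfb+B/q$ for all $q$.
\end{proof}

Take $n=\max\{1,\lceil2\log|\cS|/\eta\rceil\}$. By Lemma~\ref{lem:potential}, it suffices to compute $\Upsilon^*$ to within $\eta/2$.

\textbf{Polynomial space.} Since $\Upsilon$ is Lipschitz, we can run through a grid of vectors $h$, each with polynomially many bits. It remains to approximate $(\cT h)(s)$.

Restrict the laws $p(x_t|s_{t-1},y^{t-1})$ to have entries that are multiples of $2^{-q}$. Rounding an optimal strategy in this way changes the law of the whole trajectory by at most $\epsilon=n|\cX|2^{-q}$ in total variation. By continuity of entropy, for $\epsilon\le1/2$ the objective changes by at most $\epsilon(2n\log|\cY|+B)+H_2(\epsilon)$. So a polynomial $q$ suffices.

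The restricted maximum is $\Phi_0$ evaluated at the unit mass on $s$, where for a measure $\nu$ on $\cS$ of total mass $|\nu|$,
\begin{align*}
\Phi_n(\nu)&=-|\nu|\log|\nu|+\sum_{s}\nu(s)h(s),\\
\Phi_t(\nu)&=\max_{p(x|s)}\Big\{\sum_y\Phi_{t+1}(\nu_y)-\sum_{s,x}\nu(s)p(x|s)H_W(x,s)\Big\},\qquad t<n,\\
\nu_y(s')&=\sum_{s,x}\nu(s)p(x|s)W(y|x,s)\one\{f(s,x,y)=s'\}.
\end{align*}
Here $\nu(s)$ stands for $\Pr(Y^t=y^t,S_t=s)$, and the maximum is over the rounded laws. The recursion has depth $n$. Each level stores one measure, one law $p$ and partial results, all with polynomially many bits. Computing the logarithms to polynomially many bits keeps the total error small. A depth-first evaluation therefore uses polynomial space.

\textbf{Running time.} Use as variables the probabilities $\Pr(Y^{t-1}=y^{t-1},S_{t-1}=s',X_t=x)$ for $t\le n$. There are at most $n|\cY|^n|\cS||\cX|$ of them, and the strategies correspond to a polytope given by linear flow equations. The law of $Y^n$ is linear in these variables, so $J_n+\E h(S_n)$ is concave in them. Replacing $-t\log t$ by its tangent line for $t<2^{-q}$ makes the objective Lipschitz, at a negligible cost for large $q$.

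The ellipsoid method \cite[Sec.~4.3]{GLS} thus evaluates $\Upsilon(h)$ in time polynomial in the instance size, in $|\cY|^n$, and in the number of digits required. A second application of the method minimizes the convex function $\Upsilon$ over $[0,B]^{\cS}$. Finally, $|\cY|^n\le|\cY|\cdot|\cS|^{2\log|\cY|/\eta}$. $\hfill\blacksquare$

\section{Proof of Theorem~\ref{thm:codes}}\label{app:codes}
Given $\Psi$, build the constraint of Section~\ref{sub:constraint} and convert it to a constraint for $V$ as in Section~\ref{sub:sym}. A frame now has $L=2\ell$ letters, and $\Cfb=J^*/L\le1$. Put $1/\eta=\lceil4L(L+3)/\Delta\rceil$.

A certificate is a list of encoder circuits of polynomial size, for a length $n\ge1/\eta$. Let $F=\lfloor n/L\rfloor\ge1$. To check the certificate, draw a uniform message and simulate the encoder on the channel, replacing any forbidden letter by an allowed one. Then choose one of the $F$ complete frames uniformly, and test whether $\cE$ occurred in it. This takes polynomial time.

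Conditioned on the outputs of the earlier frames, the encoder induces a strategy on the chosen frame. If $\Psi$ is false, Lemma~\ref{lem:sound} shows that the test succeeds with probability at most $1/(4T)$, for every certificate.

Let $\Psi$ be true, and let the certificate be the encoder of an $\eta$-good code with message $\mathsf M$. Let $\bar D$ be the average of $D(\pi)$ over the chosen frame and the earlier outputs. Then
\begin{align*}
F(U-\bar D)+L\stackrel{(a)}\ge I(\mathsf M;Y^n)\stackrel{(b)}\ge n\Cfb-3n\eta\stackrel{(c)}\ge F(U-\Delta/2)-3n\eta,
\end{align*}
where
\begin{itemize}
\item[(a)] follows from the chain rule and Lemma~\ref{lem:upper}; the incomplete frame carries at most $L$ bits, since only two input letters are used;
\item[(b)] follows from Fano's inequality, $\Cfb\le1$ and $n\eta\ge1$;
\item[(c)] follows from Lemma~\ref{lem:complete} and $n\ge FL$.
\end{itemize}
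Since $L\le n\eta L$ and $n\le2FL$, we obtain $\bar D\le\Delta/2+2L(L+3)\eta\le\Delta$. By \eqref{eq:rigid} and the concavity of the square root, the test succeeds with probability at least $1/(2T)$.

Repeating the test $O(T^2)$ times distinguishes the two cases. Hence the truth of quantified Boolean formulas is in MA. $\hfill\blacksquare$

\section{Aperiodic Constraints}\label{app:aperiodic}
Start from the constraint for $V$ with frames of $L=2\ell$ letters, and add a new initial vertex at which all frames end. From this vertex, the letter $x'$ leads to the start of a frame, and the letter $x''$ starts a forced cycle of length $L+2$. The graph now has cycles of lengths $L+1$ and $L+2$, so it is aperiodic. Its capacity satisfies
\begin{align*}
\frac{J^*}{L+1}\le\Cfb\le\frac{\log(2^{J^*}+1)}{L+1}.
\end{align*}
The lower bound is obtained by never using the new cycle. For the upper bound, tell the decoder which choice is made at each visit to the initial vertex. Each cycle lasts at least $L+1$ steps, and carries at most $\max_q[H_2(q)+qJ^*]=\log(2^{J^*}+1)$ bits.

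Every step of the verifier contributes at least $C_V$ to $U$, so $U\ge C_VT$, whereas $1/\Delta=O(T^{10})$. After padding $\Psi$, we may therefore assume that $2^{2-U}\le\Delta$. If $\Psi$ is false, \eqref{eq:gap} gives
\begin{align*}
\log(2^{J^*}+1)\le U-4\Delta+2^{2-U}\le U-3\Delta .
\end{align*}
The choice of $a$ and $\eta$ in Section~\ref{sub:outline} thus works with $L+1$ in place of $\ell$. $\hfill\blacksquare$

\end{document}
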